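\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PA}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Group-type planar algebras: a direct computation]
{A direct computation of the planar algebra of a group-type subfactor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{planar algebra, subfactor, coset graph, state sum}

\begin{abstract}
Let a group $G$, generated by finite subgroups $H$ and $K$, act outerly
on a II$_1$ factor $P$. Bisch, Das and Ghosh identified the planar algebra
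of $P^H\subset P\rtimes K$ with a state sum on alternating words in $K$
and $H$, and showed that every subfactor with this planar algebra is of
group type. We give short proofs of both theorems. The tensor powers of
$P\rtimes K$ over $P^H$ are spaces of equivariant $P$-valued functions on
paths in a coset graph, and in these coordinates Jones' definition of the
action of a tangle becomes the state sum.
\end{abstract}

\maketitle

\section{Introduction}

Bisch and Haagerup \cite{BH} produced a large supply of infinite depth
subfactors by composing a fixed-point inclusion $P^H\subset P$ with a
crossed product inclusion $P\subset P\rtimes K$, where $H$ and $K$ are
finite groups. The resulting \emph{group-type subfactor}
$N=P^H\subset P\rtimes K=M$ is governed by the group $G$ that $H$ and $K$
generate. When $G$ acts outerly on $P$, its standard invariant was
determined by Bisch, Das and Ghosh \cite[Theorem 5.1]{BDG}. It is a planar
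algebra $\PA^{BH}$ spanned by the alternating words in $K$ and $H$ with
trivial product, on which every tangle acts by an explicit formula. They
also proved a converse \cite[Theorem 5.3]{BDG}.

Their computation has three stages. The formula is first shown to satisfy
the planar algebra axioms, by a case analysis over elementary tangles. A
matrix model of the Jones tower is then built, together with its Jones
projections, conditional expectations and two families of relative
commutants. Lastly, the two planar algebras are compared on generating
tangles. Burstein \cite{Bu} later described the planar algebra as the fixed
points of $G$ in the planar algebra of a bipartite graph \cite{J3}, which
is a better way through the first stage. See also \cite{Br}, where
\cite{Bu} is combined with \cite{BDG} to identify these fixed points with
the standard invariant. Similar descriptions of other subfactors are due to
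Gupta \cite{Gu} and Banica \cite{Ba}, and the bimodules of group-type
subfactors are studied in \cite{BDGR}.

The proof given here replaces all three stages by one change of
coordinates. Jones defines the action of a tangle by five local rules on
the tensor powers $M\otimes_N\cdots\otimes_N M$. We write each element of
$M$ as a matrix over $P$ and identify a tensor with the product of matrix
entries,
\[
x_1\otimes\cdots\otimes x_n\ \longleftrightarrow\
x_1(g_1,g_2)\,x_2(g_3,g_4)\cdots x_n(g_{2n-1},g_{2n}).
\]
The rules then just match labels along strings, and composing them gives
the formula for an arbitrary tangle. We need neither a model of the tower
nor a uniqueness theorem. The axioms for $\PA^{BH}$ need no separate check,
since they hold on the subfactor side. The external input consists of
Jones' construction for a general subfactor and standard facts about finite
group actions, both of which \cite{BDG} also uses.

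The graph and its state sum are taken from \cite{J3} and \cite{Bu},
although no theorem from those papers is needed. The change of coordinates
is modelled on the classical isomorphism
$P\otimes_{P^H}P\cong\operatorname{Map}(H,P)$ of Galois theory \cite{CHR}.

The paper is arranged as follows. Section 2 recalls Jones' rules. Section 3
states the formula of \cite{BDG} and rewrites it as a sum over labellings
of strings. In section 4 we compute the tensor powers and their central
vectors. In section 5 we prove the isomorphism and then the converse. For
the latter we construct the two group actions directly, without the theory
of intermediate subfactor projections \cite{Bi} or the characterization of
group subfactors on which \cite{BDG} relies.

\section{Planar algebra preliminaries}\label{prelim}

Tangles are shaded planar tangles in the sense of \cite{J2}. A tangle $T$
has an external disc $D_0$ and internal discs $D_1,\dots,D_m$. The disc
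$D_i$ has color $n_i$, that is, $2n_i$ marked points, numbered clockwise.
Its $j$-th \emph{opening} is the boundary arc from the $j$-th point to the
next, and it borders a shaded region exactly when $j$ is odd. A disc of
color $0$ may have either shading. The \emph{faces} of $T$ are the regions
left in $D_0$ when the strings and internal discs are removed. A maximum or
minimum of a string is called \emph{shaded} or \emph{unshaded} according to
the face just below the maximum or just above the minimum.

Let $N\subset M$ be II$_1$ factors of finite index $\delta^2$, and let
$\E:M\to N$ be the trace-preserving conditional expectation. A
\emph{basis} is a finite family $\Lambda$ in $M$ with
$x=\sum_{\lambda\in\Lambda}\lambda\,\E(\lambda^*x)$ for all $x\in M$;
one always exists \cite{PP}. All tensor products are algebraic and taken
over $N$, and $M^{\otimes0}=N$. Under the usual identification of
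$M^{\otimes n}$ with the term $M_{n-1}$ of the Jones tower,
$N'\cap M_{n-1}$ becomes
\[
\PA_n^{N\subset M}=\{z\in M^{\otimes n}: xz=zx\text{ for all }x\in N\},
\]
and the involution becomes
$(x_1\otimes\cdots\otimes x_n)^*=x_n^*\otimes\cdots\otimes x_1^*$.
Both spaces of color $0$ are $\C$. An internal disc of color $0$ multiplies
by its scalar, and a closed string multiplies by $\delta$.

\subsection*{Jones' rules}
Suppose $T$ has no internal disc of color $0$ and is not a shaded
$0$-tangle. Draw it in \emph{top form}: all discs are boxes, with their
marked points on the top side in order from left to right. Cut the picture
into horizontal bands, each containing one extremum or one internal box. A
horizontal line meeting $n$ shaded intervals carries $M^{\otimes n}$, with
one factor for each interval. To obtain $Z_T(z_1,\dots,z_m)$, start with
$1\in N$ at the bottom and move upwards, applying the following maps at the
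appropriate positions.
\[
\begin{array}{lll}
\text{(R1)}&\text{shaded minimum:}&
 \xi\otimes\eta\mapsto\xi\otimes1\otimes\eta,\\[2pt]
\text{(R2)}&\text{shaded maximum:}&
 \xi\otimes x\otimes\eta\mapsto\delta\,\xi\,\E(x)\otimes\eta,\\[2pt]
\text{(R3)}&\text{unshaded minimum:}&
 x\mapsto\delta^{-1}\sum_{\lambda\in\Lambda}x\lambda\otimes\lambda^*,\\[2pt]
\text{(R4)}&\text{unshaded maximum:}& x\otimes y\mapsto xy,\\[2pt]
\text{(R5)}&\text{the box $D_i$:}&
 \xi\otimes\eta\mapsto\xi\otimes z_i\otimes\eta.
\end{array}
\]
The result depends neither on the picture nor on the basis. These
operations make $\PA^{N\subset M}$ a planar $*$-algebra, and a spherical
$C^*$-planar algebra if $N\subset M$ is extremal. This is the construction
of \cite[Theorem 4.2.1]{J2}, in the form given in \cite[Section 2.3]{JP},
where extremality is not assumed. Isomorphisms of planar algebras will
always preserve $*$.

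\section{The abstract planar algebra and a coset graph}\label{abstractpa}

Let $G$ be generated by finite subgroups $H$ and $K$, which may intersect
nontrivially. Denote its identity by $e$ and put
$\theta=(\abs K/\abs H)^{1/4}$. For a statement $A$, we write $[A]=1$ if
$A$ holds and $[A]=0$ otherwise. We begin with the definitions of
\cite[Section 3]{BDG}.

\subsection*{Words}
The space $\PA^{BH}_n$ has as a basis the \emph{words}
$\ul s=(s_1,\dots,s_{2n})\in(K\times H)^n$ with $s_1\cdots s_{2n}=e$.
Both spaces of color $0$ are $\C$, spanned by the empty word. The
involution is the conjugate linear extension of
$\ul s^*=(s_{2n-1}^{-1},\dots,s_1^{-1},s_{2n}^{-1})$.

\begin{definition}
For $0\le i\le m$, write the letters of a word $\ul s_i$ on the openings
of the disc $D_i$ of $T$. The words \emph{form a state} if, for each face,
the letters met on going clockwise around the outer component of its
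boundary have product $e$. Letters on internal discs enter this product
inverted.
\end{definition}

\subsection*{The formula for a tangle}
Draw $T$ in \emph{standard form}: each disc is a box with its first $n_i$
points on top, starting from the left, and the other $n_i$ on the bottom,
and the finitely many extrema and internal boxes are at different heights.
Give each shaded extremum the weight $\theta$ and each unshaded one the
weight $\theta^{-1}$. Let $p(T)$ be the product of the weights in the
picture. A \emph{network} is a connected component of the union of the
strings and disc boundaries which contains a string and does not meet
$\partial D_0$. Let $n_+(T)$ and $n_-(T)$ count the networks surrounded by
an unshaded and by a shaded face respectively.\footnote{A closed string is
a network, and its extrema count in $p(T)$. Its value is thus
$\theta^2\abs H=\theta^{-2}\abs K=\sqrt{\abs H\abs K}$ for either shading.}
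Define a multilinear map by
\begin{equation}\label{formula}
Z^{BH}_T(\ul s_1,\dots,\ul s_m)
=p(T)\,\abs H^{n_+(T)}\abs K^{n_-(T)}
\sum_{\ul s_0}\,[\ul s_0,\dots,\ul s_m\text{ form a state}]\ \ul s_0 .
\end{equation}
We do not assume that this is independent of the picture or compatible with
composition. Both facts will follow from Theorem \ref{forward}.

\subsection*{The coset graph}
Let $\Gamma$ be the bipartite graph with even vertices $G/H$, odd vertices
$G/K$ and edges $G$, the edge $g$ joining $gH$ to $gK$. The group $G$ acts
on $\Gamma$ from the left. Let $\Omega_n$ be the set of paths of length
$2n$ that start at an even vertex, with repeated edges allowed. Thus
$\Omega_0=G/H$, and for $n\ge1$ a path is a sequence $(g_1,\dots,g_{2n})$
with $g_1K=g_2K$, $g_2H=g_3H$, and so on. It is a \emph{loop} if
$g_{2n}H=g_1H$, and its word is then
\[
(g_1^{-1}g_2,\ g_2^{-1}g_3,\ \dots,\ g_{2n}^{-1}g_1).
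\]
Vertices count as loops with the empty word. Words correspond bijectively
to $G$-orbits of loops, and we identify a word with the indicator function
of its orbit. Then
\begin{equation}\label{loops}
\PA_n^{BH}=\{G\text{-invariant functions }\Omega_n\to\C
\text{ that vanish off the loops}\},
\end{equation}
and the involution reverses paths and conjugates values.

A \emph{labelling} $\sigma$ of $T$ assigns an even vertex to each unshaded
face, an odd vertex to each shaded face, and to each string an edge joining
the vertices on its two sides. Reading it clockwise around $D_i$ gives a
loop $\partial_i\sigma$.

\begin{lemma}\label{count}
Suppose $T$ has no internal disc of color $0$ and is not a shaded
$0$-tangle. For $z_i\in\PA^{BH}_{n_i}$ and every loop
$\ell\in\Omega_{n_0}$,
\[
Z_T^{BH}(z_1,\dots,z_m)(\ell)
=p(T)\sum_{\sigma:\,\partial_0\sigma=\ell}\ \prod_{i=1}^m
z_i(\partial_i\sigma).
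\]
\end{lemma}

\begin{proof}
We may take each $z_i$ to be a word $\ul s_i$. Let $\ul s_0$ be the word of
$\ell$. The sum counts the labellings with $\partial_0\sigma=\ell$ such
that
\begin{itemize}
\item[($*$)] on passing clockwise along an opening from one string to the
next, the label is multiplied on the right by the letter on that opening.
\end{itemize}
If one exists, the products around the faces telescope, so the words form a
state. Assume conversely that they form a state. We must show that there
are $\abs H^{n_+(T)}\abs K^{n_-(T)}$ such labellings.

Let $C$ be a connected component of the union of the strings and disc
boundaries. The boundary of a bounded region of $\mathbb R^2\setminus C$ is
either the boundary of an internal disc or the outer boundary of a face.
In both cases the letters around it, inverted on openings traversed
backwards, have product $e$. Filling in these regions makes $C$ simply
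connected, so the product along every closed walk in $C$ is $e$. Hence any
choice of label for one string of $C$ extends uniquely to a solution of
($*$) on $C$.

Along a boundary component of a face, such labels stay in one left coset of
$H$ if the face is unshaded, and of $K$ if it is shaded. They define a
labelling exactly when all boundary components of each face give the same
coset. Now work inwards. The loop $\ell$ fixes the labels on the component
containing $\partial D_0$, and the cosets of the faces adjacent to it. When
we reach a network, the coset of the surrounding face is already known. A
chosen outer string of the network can take any label in that coset, and
this determines the rest of the network. So each network contributes
$\abs H$ or $\abs K$ choices, according as the surrounding face is unshaded
or shaded.
\end{proof}

\section{Tensor powers and higher relative commutants of group-type
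subfactors}\label{tensor}

Let $G$ act outerly on a II$_1$ factor $P$, and put $N=P^H$ and
$M=P\rtimes K$. We write $x\in M$ as $\sum_{k\in K}x_ku_k$, where
$x_k\in P$ and $u_kyu_k^*=k(y)$ for $y\in P$. Then
\[
\E(x)=\frac1{\abs H}\sum_{h\in H}h(x_e),\qquad
\delta^2=\abs H\abs K,\qquad \theta^2=\frac{\delta}{\abs H}.
\]
We use two standard facts (see \cite{J1}, \cite{JS}). First, by outerness,
if $0\ne y\in P$ and $g(x)y=yg'(x)$ for all $x\in P$, then $g=g'$ and
$y\in\C$. Second, the basic construction of $P^H\subset P$ is
$P\rtimes H$. In other words, every bounded right $N$-linear operator on
$L^2(P)$ has the form $x\mapsto\sum_{h\in H}y_h\,h(x)$ for unique
$y_h\in P$.

\begin{lemma}\label{galois}
\textup{(i)} A basis $B$ of $P$ over $N$ satisfies
$\sum_{\beta\in B}\beta\,h(\beta^*)=\abs H\,[h=e]$ for $h\in H$.

\textup{(ii)} If $g\in G$, $0\ne y\in P$ and $g(x)y=yx$ for all $x\in N$,
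then $g\in H$ and $y\in\C$.
\end{lemma}

\begin{proof}
For (i), compare coefficients in
$x=\sum_\beta\beta\,\E(\beta^*x)
=\abs H^{-1}\sum_{h,\beta}\beta\,h(\beta^*)\,h(x)$.

For (ii), the operator $t(x)=g(x)y$ on $L^2(P)$ is right $N$-linear, so
$t(x)=\sum_hy_h\,h(x)$. Since $t(xx')=g(x)t(x')$, uniqueness of the
coefficients gives $y_h\,h(x)=g(x)y_h$ for all $x\in P$. Thus a nonzero
$y_h$ is a scalar and has $h=g$. As $y=t(1)=\sum_hy_h$, the claim follows.
\end{proof}

Let $F_n$ be the space of functions $f:\Omega_n\to P$ with
$f(g\alpha)=g(f(\alpha))$ for all $g\in G$ and $\alpha\in\Omega_n$.
Concatenation of paths gives an associative product
$F_n\times F_{n'}\to F_{n+n'}$,
\[
(f\odot f')(\alpha,\gamma)=f(\alpha)f'(\gamma).
\]
Identify $N$ with $F_0$ by $x(gH)=g(x)$, so that each $F_n$ is an
$N$-bimodule. The group $G$ acts freely on $\Omega_1$, with orbit
representatives $(e,k)$ for $k\in K$. We may therefore identify the
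$N$-bimodule $M$ with $F_1$ by
\[
x(a,b)=a(x_{a^{-1}b})\qquad(aK=bK).
\]
This is the usual matrix form of a crossed product. The definitions give
\begin{equation}\label{matrix}
\begin{aligned}
1(a,b)&=[a=b],&\qquad (xy)(a,c)&=\sum_{b\in aK}x(a,b)\,y(b,c),\\
x^*(a,b)&=x(b,a)^*,&\E(x)(gH)&=\frac1{\abs H}\sum_{a\in gH}x(a,a).
\end{aligned}
\end{equation}

Let $\Lambda$ be the family of all $u_k\beta$ with $k\in K$ and
$\beta\in B$. For $\lambda=u_k\beta$ we have
$\lambda(a,b)=[b=ak]\,b(\beta)$ and $\lambda^*(c,d)=[c=dk]\,c(\beta^*)$.
If $bH=cH$, then $\sum_\beta b(\beta)c(\beta^*)=\abs H\,[b=c]$ by Lemma
\ref{galois}(i). Summing over $k$ as well, we obtain
\begin{equation}\label{orth}
\sum_{\lambda\in\Lambda}\lambda(a,b)\,\lambda^*(c,d)
=\abs H\,[b=c]\,[a=d]\qquad\text{for }(a,b,c,d)\in\Omega_2 .
\end{equation}

\begin{proposition}\label{model}
The family $\Lambda$ is a basis of $M$ over $N$. For each $n\ge0$ the map
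\[
\Phi_n:M^{\otimes n}\to F_n,\qquad
x_1\otimes\cdots\otimes x_n\mapsto x_1\odot\cdots\odot x_n
\qquad(\Phi_0=\mathrm{id}),
\]
is an isomorphism of $N$-bimodules. It restricts to a $*$-preserving
bijection of $\PA_n^{N\subset M}$ onto $\PA_n^{BH}$.
\end{proposition}

\begin{proof}
For $f\in F_{n+1}$ and $\lambda\in\Lambda$, define $f_\lambda\in F_n$ by
\[
f_\lambda(\alpha)=\frac1{\abs H}\sum_{c,d}\lambda^*(c,d)\,f(d,c,\alpha),
\]
summing over the $c,d$ for which $(d,c,\alpha)$ is a path. By \eqref{orth}
and \eqref{matrix} respectively,
\[
\sum_\lambda\lambda\odot f_\lambda=f,\qquad
(x\odot f')_\lambda=\E(\lambda^*x)\odot f'\quad(x\in M,\ f'\in F_n).
\]
For $n=0$ these identities say that $\Lambda$ is a basis. For general $n$
they then say that $f\mapsto\sum_\lambda\lambda\otimes f_\lambda$ is
inverse to the product map $M\otimes F_n\to F_{n+1}$. By induction, each
$\Phi_n$ is an isomorphism.

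Suppose $f\in F_n$ commutes with $N$. On a path $\alpha$ from $gH$ to $H$
this reads $g(x)f(\alpha)=f(\alpha)x$ for $x\in N$. By Lemma
\ref{galois}(ii), $f(\alpha)$ is a scalar, and it is zero unless $\alpha$
is a loop. Every path has a translate ending at $H$, so $f$ lies in the
space \eqref{loops}. Conversely, a scalar function supported on loops
commutes with $N$. Finally, by \eqref{matrix}, the involution of
$M^{\otimes n}$ reverses paths and takes adjoints of values.
\end{proof}

\section{The planar algebra of a group-type subfactor}\label{main}

\begin{theorem}[{\cite[Theorem 5.1]{BDG}}]\label{forward}
Let $G$ be generated by finite subgroups $H$ and $K$ and act outerly on a
II$_1$ factor $P$. Put $N=P^H$ and $M=P\rtimes K$. Then \eqref{formula}
makes $\PA^{BH}$ a planar $*$-algebra, and the maps
$\psi_n=\theta^{2\lfloor n/2\rfloor}\Phi_n$ form an isomorphism
$\PA^{N\subset M}\cong\PA^{BH}$.
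\end{theorem}

\begin{proof}
On the shaded space of color $0$, let $\psi$ be the identity of $\C$. By
Proposition \ref{model} it suffices to show that
\begin{equation}\label{goal}
\psi\bigl(Z_T(z_1,\dots,z_m)\bigr)=Z_T^{BH}(\psi z_1,\dots,\psi z_m)
\end{equation}
for every picture $T$ in standard form, since all the axioms then pass from
$\PA^{N\subset M}$ to $\PA^{BH}$. Internal discs of color $0$ contribute
the same scalar to both sides. Enclosing a shaded $0$-tangle in a closed
string multiplies both sides by $\delta=\theta^2\abs H$. So we may assume
that $T$ is as in Lemma \ref{count}.

Let $T'$ be a top form of $T$, and transport Jones' rules by
$\Psi_n=\theta^n\Phi_n$. Let $f$ and $f'$ be the functions on paths below
and above a band. At an extremum, \eqref{matrix} and \eqref{orth} give
\begin{align*}
\text{minimum:}&& f'(\alpha,a,b,\gamma)&=\kappa\,[a=b]\,f(\alpha,\gamma),\\
\text{maximum:}&& f'(\alpha,\gamma)&=\kappa\sum_a f(\alpha,a,a,\gamma).
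\end{align*}
Here $\alpha$ and $\gamma$ label the strings to the left and right of the
extremum, and the sum is over the edges $a$ at the end vertex of $\alpha$.
A minimum adds a tensor factor and a maximum removes one, so for
(R1)--(R4) the constant $\kappa$ is, in order,
\[
\theta,\qquad
\theta^{-1}\frac{\delta}{\abs H}=\theta,\qquad
\theta\,\frac{\abs H}{\delta}=\theta^{-1},\qquad
\theta^{-1}.
\]
In each case $\kappa$ is the weight of the extremum. Since $\Psi z_i$ is
scalar valued and supported on loops, (R5) becomes
\[
f'(\alpha,\rho,\gamma)=
\begin{cases}
(\Psi z_i)(\rho)\,f(\alpha,\gamma)&\text{if $\rho$ is a loop,}\\
0&\text{otherwise.}
\end{cases}
\]

All three formulas compute $f'$ at a path by summing over the labellings of
the band that induce this path on its upper line. The summand is $f$ at the
path on the lower line, times the weight of the extremum or the value of
the box. Labellings of the bands that agree on common lines are precisely
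the labellings of the whole tangle. We start from the constant function $1$
on $\Omega_0$, and so we end with
\begin{equation}\label{sum}
\Psi\bigl(Z_T(z_1,\dots,z_m)\bigr)(\ell)
=p(T')\sum_{\sigma:\,\partial_0\sigma=\ell}\ \prod_{i=1}^m
(\Psi z_i)(\partial_i\sigma).
\end{equation}

It remains to compare $p(T')$ with $p(T)$. Obtain $T'$ from $T$ by sliding
the bottom points of each box around its right side to the top. At $D_0$
this adds $n_0$ nested minima of alternating shading, the outermost shaded.
At an internal $D_i$ it adds $n_i$ nested maxima of alternating shading,
the innermost unshaded. With $\epsilon_i=[n_i\text{ is odd}]$, we get
\[
p(T')=\theta^{\epsilon_0-\epsilon_1-\cdots-\epsilon_m}\,p(T),\qquad
\Psi_{n_i}=\theta^{\epsilon_i}\psi_{n_i}.
\]
Thus \eqref{sum} also holds with $\psi$ and $p(T)$ in place of $\Psi$ and
$p(T')$. By Lemma \ref{count}, this is \eqref{goal}.
\end{proof}

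\begin{corollary}[{\cite[Corollary 5.2]{BDG}}]\label{hyperfinite}
For every group $G$ generated by finite subgroups $H$ and $K$, $\PA^{BH}$
is a spherical $C^*$-planar algebra, and it is the standard invariant of a
hyperfinite subfactor.
\end{corollary}

\begin{proof}
The shift action of $G$ on the hyperfinite II$_1$ factor
$R=\bigotimes_{G\times\mathbb N}M_2(\C)$ is outer, so Theorem
\ref{forward} applies to $R^H\subset R\rtimes K$. By \eqref{formula}, the
left and right closures of a word $(k,k^{-1})$ both equal
$\delta\,[k=e]$. These closures are $\delta\tr_{N'}$ and $\delta\tr_M$ on
$N'\cap M$, so the subfactor is extremal.
\end{proof}

For the converse we need to move identities from one subfactor to another.
For any finite index $N\subset M$, the algebra
$\PA_2^{N\subset M}=N'\cap M_1$ consists of the bounded $N$-bimodule maps
of $L^2(M)$. An element $a=\sum_j a_j\otimes a_j'$ acts by
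$a(x)=\delta\sum_j a_j\,\E(a_j'x)$, and the Jones projection
$e_1=\delta^{-1}\,1\otimes1$ acts as $\E$. Hence a map
$t:M^{\otimes r}\to M$ built from multiplication, operators in $\PA_2$ and
constants in $\PA_1$ is a composite of (R2), (R4) and (R5). Placing $2r$
nested minima below these bands gives a tangle with value
\[
\delta^{-r}\sum_{\lambda_1,\dots,\lambda_r\in\Lambda}
t(\lambda_1\otimes\cdots\otimes\lambda_r)
\otimes\lambda_r^*\otimes\cdots\otimes\lambda_1^* .
\]
This vector determines $t$: by the basis identity, contracting its last $r$
factors against $x_1,\dots,x_r$ with $\E$ returns
$\delta^{-r}t(x_1\otimes\cdots\otimes x_r)$. An equality between two such
maps is therefore preserved by isomorphisms of planar algebras.

\begin{theorem}[{\cite[Theorem 5.3]{BDG}}]\label{converse}
Let $N\subset M$ be a finite index inclusion of II$_1$ factors with
$\PA^{N\subset M}\cong\PA^{BH}$. There are an intermediate factor $P$ and
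outer actions of $H$ and $K$ on $P$ such that $N=P^H$ and $M=P\rtimes K$.
\end{theorem}

\begin{proof}
In the model $R^H\subset R\rtimes K$ of Corollary \ref{hyperfinite}, define
$q_k,v_h\in\PA_2$ by $q_k(x)=x_ku_k$ and $v_h(x)=h(x_e)$. They have the
following properties.
\begin{itemize}
\item[(a)] The $q_k$ are nonzero projections with sum $1$, and
$q_{kl}\bigl(q_k(x)q_l(y)\bigr)=q_k(x)q_l(y)$.
\item[(b)] The map $h\mapsto v_h$ is an injective homomorphism into the
unitary group of $q_e\PA_2q_e$. Moreover $\abs H^{-1}\sum_hv_h=e_1$ and
$v_h\bigl(q_e(x)q_e(y)\bigr)=v_h(x)v_h(y)$.
\item[(c)] An element $z\in\PA_1$ is a scalar if $q_e(z)=z$, and also if
$zq_e(x)=q_e(x)z$ for all $x$.
\end{itemize}
Here (a) and (b) are immediate, and (c) expresses the irreducibility of
$R^H\subset R$ and of $R\subset R\rtimes K$. By the discussion above,
$\PA_2^{N\subset M}$ contains elements $q_k,v_h$ with the same properties.

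Put $X_k=q_k(M)$ and $P=X_e$. Then $M=\bigoplus_kX_k$, the summands are
orthogonal and $\|\cdot\|_2$-closed in $M$, and $X_kX_l\subset X_{kl}$.
Also $N\subset P$, since $e_1\le q_e$. It follows that $\tr(X_kX_l)=0$ for
$kl\ne e$, whence $X_k^*=X_{k^{-1}}$. So $P$ is a von Neumann subalgebra.
By (c), $N'\cap P=\C=P'\cap M$, and in particular $P$ is a II$_1$ factor.

By (b), the $v_h$ are algebra automorphisms of $P$ that are unitary on
$L^2(P)$. They preserve $\langle y,x^*\rangle=\langle xy,1\rangle$, and
hence preserve $*$. Their average is $\E$, so $P^H=N$. A unitary of $P$
implementing $v_h$ would lie in $N'\cap P=\C$, forcing $h=e$. Thus $H$ acts
outerly.

Each $X_k$ contains a unitary. Indeed, let $w$ be a maximal partial
isometry in $X_k$. If $w$ is not unitary, then $1-ww^*$ and $1-w^*w$ are
nonzero projections in $P$. A II$_1$ factor is a simple ring and $X_k$ is a
nonzero $P$-bimodule, so $(1-ww^*)X_k(1-w^*w)$ contains some $x\ne0$. Since
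$\abs x\in P$, the polar part
$\lim_{\varepsilon\to0}x(\abs x+\varepsilon)^{-1}$ lies in $X_k$. Adding it
to $w$ contradicts maximality.

We finish with the familiar device for untwisting a cocycle action of a
finite group (cf.\ \cite{Su}). Choose projections $p_k\in P$, $k\in K$, of
equal trace and with sum $1$. Multiplying a unitary of $X_k$ by partial
isometries of the factor $P$, we find $w_k\in X_k$ with $w_k^*w_k=p_e$ and
$w_kw_k^*=p_k$. Then
\[
u_k=\sum_{l\in K}w_{kl}\,w_l^*\in X_k
\]
defines a unitary representation of $K$. It normalizes $P$, and
$X_k=Pu_k$. Hence $M=P\rtimes K$, and the action is outer because
$P'\cap M=\C$.
\end{proof}

\end{document}
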